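\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{\bf Digraphs and variable degeneracy\\ below the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a digraph with in- and out-degrees at most $\Delta$, and let $f=(f_1,\ldots,f_p)$ be a vector function on $V(D)$. An $f$-partition splits $D$ into induced subdigraphs $D_1,\ldots,D_p$ such that $D_i$ is weakly $f_i$-degenerate. Bang-Jensen, Schweser, and Stiebitz determined when such a partition exists, provided that $f_1(v)+\ldots+f_p(v)$ is at least the in-degree and the out-degree of each vertex $v$. We prove that if the $f_i$ are bounded and $\Delta$ is large, then this sum may be as small as $\Delta-\eps\sqrt{\Delta}$, as long as it is at least the dichromatic number of the subdigraph induced by $v$ and the vertices joined to $v$ in both directions. The order $\sqrt\Delta$ is best possible, and some bound on the $f_i$ is necessary. Up to the constant $\eps$, this extends a theorem of Molloy and Reed to list-colorings, to digraphs, and to variable degeneracy. It also yields a Borodin--Kostochka type theorem for $f$-partitions. For unrestricted $f$, we strengthen the theorem of Bang-Jensen, Schweser, and Stiebitz so that both hypothesis and conclusion refer to out-degrees only.
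\end{abstract}

\noindent Notation that is not explained here or in Section~\ref{sec:term} follows \cite{BSS}. For integers $a\le b$, we write $[a,b]$ for $\{a,a+1,\ldots,b\}$.

\section{Introduction}
Theorems of Brooks' type describe the obstructions that arise when a vertex has as many colors as it has neighbors. This paper asks what happens when it has considerably fewer. We work with digraphs, where a \textbf{coloring} is a partition into acyclic induced subdigraphs. The least number of parts is the \textbf{dichromatic number} $\dic(D)$ of Neumann-Lara~\cite{NL}, and its list version is denoted by $\dic_\ell(D)$. For bidirected graphs these are the chromatic number and the list chromatic number.

Given $h:V(D)\to\mathbb{N}_0$, the digraph $D$ is \textbf{weakly $h$-degenerate} if each non-empty subdigraph $D'$ has a vertex $v$ with $\min\{d^+_{D'}(v),d^-_{D'}(v)\}<h(v)$. For a vector function $f:V(D)\to\mathbb{N}_0^p$, an \textbf{$f$-partition} is a partition $(D_1,\ldots,D_p)$ of $D$ into induced subdigraphs such that each $D_i$ is weakly $f_i$-degenerate. If one exists, $D$ is \textbf{$f$-partitionable}. We call $\|f(v)\|=f_1(v)+\ldots+f_p(v)$ the \textbf{budget} of $v$. List-coloring is the case in which all $f_i$ take values in $\{0,1\}$, and then the budget is the size of the list.

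Let $\mathbf e_i$ be the $i$-th unit vector. For a connected digraph $D$, call $(D,f)$ \textbf{out-hard} if there are functions $f_B:V(B)\to\mathbb{N}_0^p$, one for each block $B$, such that $f(v)=\sum_{B\ni v}f_B(v)$ for all $v$ and each $(B,f_B)$ has one of three types:
\begin{itemize}
\item[(M)] there is an index $j$ with $f_B(v)=d_B^+(v)\,\mathbf e_j$ for all $v\in V(B)$;
\item[(K)] $B$ is a bidirected complete graph and $f_B$ is constant with budget $|B|-1$;
\item[(C)] $B$ is a bidirected odd cycle and $f_B\equiv\mathbf e_i+\mathbf e_j$ for some $i\ne j$.
\end{itemize}
The pair is \textbf{hard} if, in addition, $D$ is Eulerian. The following theorem from~\cite{BSS} extends a result of Borodin, Kostochka, and Toft~\cite{BKT} to digraphs.

\begin{theorem}[\textsc{Bang-Jensen, Schweser,} and \textsc{Stiebitz}, 2020]\label{thm:BSS}
A connected digraph $D$ with $\|f(v)\|\ge\max\{d_D^+(v),d_D^-(v)\}$ for all $v$ is $f$-partitionable if and only if $(D,f)$ is not hard.
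\end{theorem}

Gon\c{c}alves, Picasarri-Arrieta, and Reinald~\cite{GPR} generalized this to separate thresholds for in- and out-degrees, and Kostochka, Schweser, and Stiebitz~\cite{KSS} obtained a DP-version for graphs. In these results the budget still has to reach the degree. For partitions into two degenerate graphs, lowering the budget by one already leads to NP-complete problems~\cite{AFH}.

More is known for colorings. Borodin and Kostochka~\cite{BK} conjectured that a graph with maximum degree $\Delta\ge9$ and without $K_\Delta$ is $(\Delta-1)$-colorable. Reed~\cite{Reed99} proved this for large $\Delta$, and a proof for all $\Delta\ge 9$ has just been announced~\cite{Wang}. Reed's theorem was extended to list-colorings by Choi, Kierstead, and Rabern~\cite{CKR}, to DP-colorings by Dvo\v{r}\'ak, Kang, and Mik\v{s}an\'ik~\cite{DKM}, and to colorings of digraphs by Harutyunyan, Kawarabayashi, Picasarri-Arrieta, and Puig i Surroca~\cite{HKPP}. Each of these saves one color. For ordinary colorings of undirected graphs, Molloy and Reed~\cite{MR14} went much further. We state their result in a slightly weakened form.

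\begin{theorem}[\textsc{Molloy} and \textsc{Reed}, 2014]\label{thm:MR}
Let $\Delta$ be sufficiently large and let $q\ge\Delta-\sqrt\Delta+5$. A graph of maximum degree at most $\Delta$ is $q$-colorable if and only if each of its closed neighborhoods is $q$-colorable.
\end{theorem}

We know of no counterpart of Theorem~\ref{thm:MR} for lists, for digraphs, or for degenerate color classes. Our main result covers all three. Two vertices $u,v$ are \textbf{linked} if both $uv$ and $vu$ are arcs. The \textbf{local dichromatic number} $\dic_D(v)$ is the dichromatic number of the subdigraph induced by $v$ and the vertices linked to $v$. We put $\tilde\Delta(D)=\max_v\sqrt{d_D^+(v)d_D^-(v)}$, which is at most the largest in- or out-degree of $D$.

\begin{theorem}\label{thm:main}
For every integer $s\ge1$ there are $\eps>0$ and $\Delta_0$ with the following property. Let $\Delta\ge\Delta_0$ and $p\ge1$ be integers, let $D$ be a digraph with $\tilde\Delta(D)\le\Delta$, and let $f:V(D)\to[0,s]^p$ satisfy
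$$f_1(v)+\ldots+f_p(v)\ \ge\ \max\bigl\{\Delta-\eps\sqrt\Delta,\ \dic_D(v)\bigr\}\qquad\text{for all }v\in V(D).$$
Then $D$ is $f$-partitionable.
\end{theorem}

The term $\dic_D(v)$ is needed already for ordinary colorings. We will see in Proposition~\ref{prop:sharp} that $\eps$ cannot exceed $\sqrt{2/s}$, so the order $\sqrt\Delta$ is optimal for every $s$. The same examples show that, with no bound on the coordinates of $f$, even a budget of $\Delta-1$ is too small. We do not determine the best $\eps$; in particular, we do not recover the constant of Theorem~\ref{thm:MR}.

Theorem~\ref{thm:main} compares the budgets with $\Delta$ rather than with the individual degrees, and so it does not contain Theorem~\ref{thm:BSS}. Our second result does. An \textbf{$f$-out-partition} is defined like an $f$-partition, except that each non-empty subdigraph $D'$ of $D_i$ must have a vertex $v$ with $d^+_{D'}(v)<f_i(v)$. Every $f$-out-partition is an $f$-partition.

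\begin{theorem}\label{thm:out}
Let $D$ be a strongly connected digraph, and let $f:V(D)\to\mathbb{N}_0^p$ satisfy $\|f(v)\|\ge d_D^+(v)$ for all $v$. Then $D$ has an $f$-out-partition if and only if $(D,f)$ is not out-hard.
\end{theorem}

\section{Basic Terminology}\label{sec:term}
Digraphs are finite and have neither loops nor parallel arcs. We write $N^+(v)$ and $N^-(v)$ for the sets of out- and in-neighbors of $v$; a \textbf{neighbor} is a member of either set. Blocks are those of the underlying graph $G(D)$. Two distinct vertices that are not linked are \textbf{unlinked}, and a \textbf{biclique} is a set of pairwise linked vertices.

The elements of $[1,p]$ are \textbf{colors}. For $x\in\mathbb{Z}^p$ let $\|x\|=\sum_i|x_i|$. For $x\in\mathbb{N}_0^p$, the \textbf{slots} of $x$ are the elements of
$$\Sigma(x)=\{(i,j)\mid i\in[1,p],\ 1\le j\le x_i\},$$
and $i$ is the color of the slot $(i,j)$. Thus $|\Sigma(x)|=\|x\|$.

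A \textbf{partial $f$-coloring} assigns colors to some of the vertices so that, for each $i$, the vertices of color $i$ induce a weakly $f_i$-degenerate subdigraph. Given such a coloring, let $n_i^+(v)$ and $n_i^-(v)$ be the numbers of out-neighbors and in-neighbors of $v$ that have color $i$. The color $i$ is \textbf{available} at $v$ if $\min\{n_i^+(v),n_i^-(v)\}<f_i(v)$. We say that $v$ \textbf{saves} the color $i$ if $n_i^+(v)>f_i(v)$. A saved color remains saved when more vertices are colored.

\section{Proof of the main result}
Besides Hall's theorem, we use three standard tools from probability theory; see~\cite{MRbook}. The form of Talagrand's inequality given here is taken from~\cite{HKPP}.

\begin{lemma}[The Local Lemma]\label{lem:LLL}
Consider finitely many events, each of which is mutually independent of all but at most $d\ge1$ of the others and has probability at most $1/(4d)$. With positive probability, none of them occurs.
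\end{lemma}

\begin{lemma}[Chernoff]\label{lem:Ch}
Let $X$ be a sum of independent random variables, each lying between $0$ and $b$, and let $0<\delta\le1$. If $m\ge\E X$, then $\Prob(X\ge(1+\delta)m)\le\exp(-\delta^2m/(3b))$. If $0\le m\le\E X$, then $\Prob(X\le(1-\delta)m)\le\exp(-\delta^2m/(2b))$.
\end{lemma}

\begin{lemma}[Talagrand]\label{lem:Tal}
Let $X$ be a random variable with values in $\mathbb{N}_0$ that is determined by independent trials. Suppose that changing one trial changes $X$ by at most $1$ and that, for every integer $m$, the event $X\ge m$ can be certified by at most $rm$ trials. Then, for $\tau>126\sqrt{r\E X}+344r$,
$$\Prob(|X-\E X|>\tau)\le4\exp\bigl(-\tau^2/(32r(\E X+\tau))\bigr).$$
\end{lemma}

The following proposition is the basis of all our greedy steps.

\begin{proposition}\label{prop:greedy}
Let $f:V(D)\to[0,s]^p$, and let $v$ be uncolored in a partial $f$-coloring.
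\begin{itemize}
\item[\upshape(a)] Giving $v$ an available color results in a partial $f$-coloring.
\item[\upshape(b)] If $v$ has at most $m$ colored in-neighbors, or at most $m$ colored out-neighbors, then at least $(\|f(v)\|-m)/s$ colors are available at $v$.
\item[\upshape(c)] If $v$ saves more than $d_D^+(v)-\|f(v)\|$ colors, then some color is available at $v$.
\end{itemize}
\end{proposition}
\begin{proof}
A subdigraph of the enlarged color class either avoids $v$ or has $v$ as a vertex of small degree; this gives (a). In (b), for the appropriate sign, the numbers $f_i(v)-n_i^\pm(v)$ are at most $s$ and sum to at least $\|f(v)\|-m$. In (c), if no color is available, then $n_i^+(v)\ge f_i(v)$ for all $i$, and summing over $i$ gives a contradiction.
\end{proof}

We follow the general strategy of Reed~\cite{Reed98,Reed99} and of Molloy and Reed~\cite{MR14}. A random partial coloring takes care of sparse neighborhoods, and large cliques are colored last by a matching argument, after ensuring that no color is adjacent to nearly all of a clique. That differing lists lead to saved colors is familiar from~\cite{CKR,DP}. In order to avoid an iterated random procedure, we control the surroundings of only $O(\sqrt\Delta)$ vertices in each clique, and we do so greedily.

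\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $D$ is not $f$-partitionable. The hypotheses pass to induced subdigraphs, so we may assume that every proper induced subdigraph of $D$ is $f$-partitionable. Then $\|f(v)\|\le\min\{d_D^+(v),d_D^-(v)\}$ for all $v$, by Proposition~\ref{prop:greedy}. As in~\cite{HKPP}, it follows that all in- and out-degrees are at most $\Delta^2/(\Delta-\eps\sqrt\Delta)\le\Delta+2\eps\sqrt\Delta$. From now on, $\Delta$ denotes the integer part of the last bound, and $k=\lfloor3\eps\sqrt\Delta\rfloor+2$. Then
\begin{equation}\label{eq:deg}
\Delta+1-k<\|f(v)\|\le d_D^\pm(v)\le\Delta\qquad\text{for all }v\in V(D).
\end{equation}
Consequently, every uncolored vertex $v$ in a partial $f$-coloring has two properties.
\begin{itemize}
\item[(G1)] If $v$ has $m$ uncolored in-neighbors or $m$ uncolored out-neighbors, then more than $(m-k)/s$ colors are available at $v$.
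\item[(G2)] If $v$ saves at least $k$ colors, then some color is available at $v$.
\end{itemize}
We use the parameters
$$\gamma=\frac1{100s^2},\qquad\sigma=Ck,\qquad t=\frac{10s\sigma}{\gamma},\qquad\lambda=100t.$$
Here $C\ge10/\gamma$ is an integer that depends only on $s$ and is fixed in the proof of Claim~\ref{cl:random}. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $s$. We choose $\eps$ small in terms of $s$, and then $\Delta_0$ large. Since $t^2=O(\eps^2\Delta)$, we may assume that \emph{each of the finitely many $O(t^2)$ bounds below is less than $\Delta/(1000s)$}.

A \textbf{cluster} is a biclique $K$ together with a vector $g=g^K\in[0,s]^p$ such that
\begin{itemize}
\item[(K1)] $|K|\ge\Delta+1-t$ and $\Delta+1-t\le\|g\|\le\Delta$,
\item[(K2)] for each color $i$, at least $0.9|K|$ vertices $u\in K$ satisfy $f_i(u)\ge g_i$, and
\item[(K3)] each $u\in K$ satisfies $f_i(u)<g_i$ for at most $\gamma\Delta$ colors $i$.
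\end{itemize}
A vertex of $K$ has at most $t$ out-neighbors and at most $t$ in-neighbors outside $K$.

A vertex set $N$ is \textbf{dense} if $\Delta-2k\le|N|\le\Delta$, if $N$ contains at most $\sigma\Delta$ unlinked pairs, and if $\sum_{u\in N}\|f(u)-f(v)\|\le\sigma\Delta$ for some vertex $v$. We reach a contradiction in five claims.

\begin{claim}\label{cl:dense}
Every dense set contains a cluster.
\end{claim}
\begin{proof}
Let $N$ and $v$ be as in the definition, and let $h=f(v)$. Call a color $i$ \emph{regular} if $f_i(u)=h_i$ for all but at most $\gamma\Delta$ vertices $u\in N$. At most $\sigma/\gamma$ colors are not regular. Let $N'$ consist of the vertices $u\in N$ that are unlinked to at most $\gamma\Delta$ vertices of $N$ and satisfy $\|f(u)-h\|\le\gamma\Delta$. Then $|N\setminus N'|\le3\sigma/\gamma$. Each vertex of $N'$ is therefore linked to at least $(1-2\gamma)\Delta$ vertices of $N'$, and has at most $4\gamma\Delta$ neighbors outside $N'$.

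Suppose that $N'$ contains $2k$ disjoint unlinked pairs. Extend them to disjoint sets $S_1,\ldots,S_{2k}\subseteq N'$ of size $s+1$, and take an $f$-partition of $D-N'$. For each $j$ in turn, choose a regular color $i=i_j$, not chosen before, such that $f_i(u)=h_i\ge1$ for all $u\in S_j$ and no neighbor of $S_j$ has color $i$. This is possible because at least $(\Delta-k)/s$ colors have $h_i\ge1$, and at most $\sigma/\gamma+2k+5(s+1)\gamma\Delta$ of them are excluded. Give color $i$ to $h_i+1$ vertices of $S_j$, ending with the unlinked pair. The color is available each time, since one of the two arcs within the pair is missing.

A vertex $u\in N'\setminus\bigcup_jS_j$ saves $i_j$ unless $f_{i_j}(u)\ne h_{i_j}$ or $u$ is unlinked to a vertex of $S_j$. For each $j$, there are at most $(s+2)\gamma\Delta\le0.03\Delta$ such exceptions. Thus at most $0.06\Delta$ vertices are exceptions for more than $k$ indices $j$, and the set $Y$ of uncolored vertices that save at least $k$ colors has size at least $0.9\Delta$. Every uncolored vertex has at least $k$ out-neighbors in $Y$. So we can color first the vertices outside $Y$ by (G1), and then those of $Y$ by (G2), a contradiction.

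Hence, deleting a maximal family of disjoint unlinked pairs from $N'$ leaves a biclique $K$ with $|K|\ge\Delta-6k-3\sigma/\gamma$. Put $g_i=h_i$ if $i$ is regular and $g_i=0$ otherwise. Then $\|g\|\ge\Delta+1-k-s\sigma/\gamma$, and (K1)--(K3) hold.
\end{proof}

Fix a maximal, possibly empty, family of pairwise disjoint clusters, and let $Z$ be its union. From now on, ``cluster'' means a member of this family. We attach some data to each cluster $K$.

Let $I_K$ be the set of vertices outside $K$ that have at least $0.6|K|$ in-neighbors in $K$, and let $\widehat K=K\cup I_K$. Counting the arcs that leave $K$ gives $|I_K|\le2t$. The sets $\widehat K$ are pairwise disjoint, since each vertex of $\widehat K$ has more than $\Delta/2$ in-neighbors in $K$. Let $A_K$ consist of the vertices of $I_K$ that are unlinked to at most $4t$ vertices of $K$, and let $B_K=I_K\setminus A_K$. Each vertex of $K\cup A_K$ has at most $5t$ out-neighbors and at most $5t$ in-neighbors outside $K$.

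A vertex of $K$ is \textbf{central} if it is linked to every vertex of $A_K$. All but at most $8t^2$ vertices of $K$ are central. Put $q=\dic(D[K\cup A_K])$. For each central vertex $r$ we have
$$q\le\dic_D(r)\le\|f(r)\|\le\Delta.$$
This is the only use of the local dichromatic number. Let $\ell=\max\{0,q-\|g\|\}$, so that $\ell\le t$. For each central vertex $r$, fix a set $E(r)$ of $\ell$ slots in $\Sigma(f(r))\setminus\Sigma(g)$, and let $F(r)$ be the set of their colors.

Fix a partition $\mathcal P$ of $K\cup A_K$ into $q$ acyclic classes, and let $J_K$ be the union of the classes that meet $A_K$. A class contains at most one vertex of $K$. So every vertex of $K\setminus J_K$ forms a class on its own, and $|J_K\cap K|\le|A_K|$. We can therefore choose, for the vertices $b\in B_K$, distinct \textbf{partners} $b'\in K\setminus J_K$ with $b'$ unlinked to $b$. Let $J_K^*$ consist of $J_K$ and all partners. Then $|J_K^*|\le4t$, and at most $20t^2$ vertices outside $K$ have an out-neighbor in $J_K^*$.

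By averaging, every non-empty set of clusters has a member $K$ in which at most $20t^2$ vertices have an out-neighbor in $J_{K'}^*$ for some other member $K'$. Putting this member last and repeating, we order the clusters so that
\begin{equation}\label{eq:order}
\text{at most $20t^2$ vertices of $K$ have an out-neighbor in $\textstyle\bigcup_{K'\text{ before }K}J^*_{K'}$.}
\end{equation}

Finally, let $z(a)=|N^-(a)\cap Z|$ and $U=\{a\in V(D)\mid z(a)\le\Delta^{2/3}\}$. The set $U$ is disjoint from every $\widehat K$. We begin by coloring a small random part of $U$.

\begin{claim}\label{cl:random}
There is a partial $f$-coloring $\varphi_0$, coloring only vertices of $U$, such that:
\begin{itemize}
\item[\upshape(a)] Every $v\in U$ with fewer than $k$ out-neighbors outside $U$ saves at least $k$ colors.
\item[\upshape(b)] Every vertex has at most $2\gamma\Delta$ colored in-neighbors.
\item[\upshape(c)] For each cluster $K$ and each color $i$ with $g_i\ge1$, at most $\Delta/100$ vertices of $K$ have an out-neighbor of color $i$.
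\item[\upshape(d)] In each cluster, at most $\Delta/100$ central vertices $r$ have an out-neighbor with a color in $F(r)$.
\end{itemize}
\end{claim}
\begin{proof}
Let $x=\gamma/\Delta$. Independently, each $u\in U$ \emph{proposes} at most one color, where each color $i$ with $f_i(u)\ge1$ is proposed with probability $x$. For each $i$, consider the subdigraph induced by the vertices proposing $i$, and give color $i$ to those of its components that are weakly $f_i$-degenerate. This defines a partial $f$-coloring $\varphi_0$.

We verify (b)--(d) for the proposals, which is stronger. The count in (b) has mean at most $\gamma\Delta$. The counts in (c) and (d) are bounded by sums of independent contributions of the vertices $a\in U$, where $a$ contributes the number of vertices of $K$ that it affects. Each contribution is at most $z(a)\le\Delta^{2/3}$, and the means are at most $t|K|x$ and $t^2|K|x$, respectively. By Lemma~\ref{lem:Ch}, each instance of (b)--(d) fails with probability $\exp(-\Omega(\Delta^{1/3}))$.

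Now let $v$ be as in (a), let $h=f(v)$, and let $N=N^+(v)\cap U$. By \eqref{eq:deg}, we have $\Delta-2k\le|N|\le\Delta$. Since $N\cap Z=\varnothing$, Claim~\ref{cl:dense} and the maximality of our family show that $N$ is not dense. A \emph{witness} is a pair $(i,S)$ such that $S\subseteq N$, $|S|=h_i+1$, and $D[S]$ is weakly $f_i$-degenerate. This forces $f_i(u)\ge1$ for all $u\in S$. Let $\mu=\sum x^{|S|}$, where the sum runs over all witnesses. We show that
\begin{equation}\label{eq:mu}
\mu\ge c\sigma\quad\text{for some $c>0$ that depends on $s$ but not on $C$.}
\end{equation}
Put
$$P=\sum_{u\in N}|\Sigma(f(u))\setminus\Sigma(h)|\qquad\text{and}\qquad Q=\sum_{u\in N}|\Sigma(h)\setminus\Sigma(f(u))|.$$
Then $P+Q=\sum_{u\in N}\|f(u)-h\|$, and $|P-Q|\le k\Delta$ by \eqref{eq:deg}. Call a color $i$ \emph{common} if at least $\gamma\Delta$ vertices $u\in N$ have $f_i(u)\ge h_i$, and \emph{rare} otherwise. A rare color contributes at least $\Delta/2$ to $Q$ and at most $s\gamma\Delta\le\Delta/100$ to $P$. So there are at most $2Q/\Delta$ rare colors, and together they contribute at most $Q/50$ to $P$.

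First suppose that $P+Q>\gamma\sigma\Delta$. Then $|P-Q|\le(P+Q)/10$, so the common colors contribute at least $0.4\gamma\sigma\Delta$ to $P$. Hence there are at least $0.4\gamma\sigma\Delta/s$ pairs $(u,i)$ with $u\in N$, $i$ common, and $f_i(u)>h_i$. Adding to $u$ any $h_i$ further vertices $w\in N$ with $f_i(w)\ge h_i$ gives a witness, as is seen by coloring $u$ last. There are $\Omega(\Delta^{h_i})$ ways to do so, each of weight $x^{h_i+1}$. Every witness arises at most $s+1$ times, and \eqref{eq:mu} follows.

Now suppose that $P+Q\le\gamma\sigma\Delta$. As $N$ is not dense, it contains more than $\sigma\Delta$ unlinked pairs. At most $5s\gamma\sigma\le\sigma/20$ vertices $u\in N$ have $\|f(u)-h\|>\Delta/(5s)$, so at least $\sigma\Delta/2$ unlinked pairs $\{a,b\}$ avoid these vertices. For each such pair, the number of common colors $i$ with $f_i(a)=f_i(b)=h_i\ge1$ is at least
$$\frac{\Delta-k}s-\frac{2\Delta}{5s}-2\sigma\ \ge\ \frac\Delta{2s}.$$
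Adding any $h_i-1$ further vertices $w\in N$ with $f_i(w)\ge h_i$ gives a witness, as is seen by coloring $a$ and $b$ last. There are $\Omega(\Delta^{h_i-1})$ ways to do so, each of weight $x^{h_i+1}$. Every witness arises at most $\binom{s+1}2$ times, and \eqref{eq:mu} follows again. We now fix $C$ so that $cC\ge2$. Thus $\mu\ge2k$.

A witness $(i,S)$ is \emph{proposed} if all vertices of $S$ propose $i$. It is \emph{spoiled} if $i$ is proposed by a vertex outside $S$ that lies in $N$ or is a neighbor of $S$. These two events are independent, and the second has probability at most $(2s+3)\Delta x\le0.05$. If $(i,S)$ is proposed and not spoiled, then all of $S$ receives color $i$, so $v$ saves $i$. In that case no other witness with color $i$ is proposed.

Let $X$ count the colors that have a proposed witness, and let $X'$ count those that have a proposed and spoiled witness. Then $X-X'$ is the number of proposed, unspoiled witnesses. Hence $\E(X-X')\ge0.95\mu$, while $\E X'\le\E X\le\mu$. Both $X$ and $X'$ satisfy the hypotheses of Lemma~\ref{lem:Tal} with $r=s+2$. Taking $\tau=\mu/5$, we find that $X-X'\ge\mu/2\ge k$ except with probability $\exp(-\Omega(k))$.

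Each bad event belongs to a vertex or a cluster, and depends only on proposals within distance $2$ of it. Each vertex or cluster has $O(\Delta)$ bad events. So Lemma~\ref{lem:LLL} applies with $d=\Delta^{O(1)}$.
\end{proof}

Next we select the few vertices of each cluster whose surroundings will be controlled. A vertex $r\in K$ is \textbf{eligible} if it is central, lies outside $J_K^*$, has no out-neighbor in $J^*_{K'}$ for a cluster $K'$ before $K$, and has no out-neighbor whose color under $\varphi_0$ lies in $F(r)$. By \eqref{eq:order} and Claim~\ref{cl:random}(d), all but at most $\Delta/50$ vertices of $K$ are eligible.

We will choose a set $R_K$ of eligible vertices in each cluster $K$, called its \textbf{guards}. Let $m(a)$ be the total number of guards among the in-neighbors of a vertex $a$. Call $a$ \textbf{burdened} if $m(a)\ge1$ and $z(a)\le22st\,m(a)$. Let $T_K$ be the set of vertices of $K$ that are out-neighbors of guards of clusters after $K$. Eligibility implies $T_K\cap J_K^*=\varnothing$.

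\begin{claim}\label{cl:guards}
The guards can be chosen so that the following hold for all clusters $K$ and all vertices $a$.
\begin{itemize}
\item[\upshape(a)] $|R_K|\le2\lambda$, $m(a)\le2\lambda$, and $|T_K|\le4t\lambda$.
\item[\upshape(b)] If $a\notin\widehat K$, then $a$ has at most $0.65\lambda$ in-neighbors in $R_K$.
\item[\upshape(c)] For each color $i$ with $g_i\ge1$, at least $0.8\lambda$ vertices $r\in R_K\setminus T_K$ satisfy $f_i(r)\ge g_i$ and have no out-neighbor of color $i$ under $\varphi_0$.
\item[\upshape(d)] All burdened vertices lie in $U$, and $a$ has at most $\Delta/4$ burdened in-neighbors.
\end{itemize}
\end{claim}
\begin{proof}
Make each eligible vertex a guard independently with probability $\rho=\lambda/\Delta$. We show by Lemma~\ref{lem:Ch} that each requirement fails with probability $\exp(-\Omega(\Delta^{1/6}))$.

The means of $|R_K|$ and $m(a)$ are at most $1.01\lambda$, and the mean in (b) is at most $0.61\lambda$. The size of $T_K$ is at most the number of arcs that enter $K$ from guards of other clusters. This number has mean at most $t|K|\rho\le2t\lambda$, and each guard contributes at most $t$ to it. This settles (a) and (b).

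The set $T_K$ is determined by the choices outside $K$. Condition on these choices, and assume that $|T_K|\le4t\lambda$. By (K2) and Claim~\ref{cl:random}(c), at least
$$0.9|K|-\Delta/50-\Delta/100-4t\lambda\ \ge\ 0.85\Delta$$
eligible vertices of $K\setminus T_K$ have the properties in (c). This settles (c).

If $a\notin U$, then $\E m(a)\le\rho z(a)\le z(a)/(44st)$, because $44st\lambda=O(t^2)$. So $a$ is burdened with probability at most $\exp(-z(a)/(132st))$, where $z(a)>\Delta^{2/3}$ and $t\le\sqrt\Delta$. For $u\in U$ with $z(u)\ge1$, put $w(u)=\min\{1,22st/z(u)\}$. If $u$ is burdened, then $w(u)m(u)\ge1$. Hence the number of burdened vertices in $N^-(a)\cap U$ is at most $\sum w(u)m(u)$, summed over $u\in N^-(a)\cap U$ with $z(u)\ge1$. This sum has mean at most $22st\rho\Delta=O(t^2)$. Each guard contributes at most $t$ to it, since a guard has at most $t$ out-neighbors in $U$. This settles (d).

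In (b), only vertices with an in-neighbor in $K$ matter. So each vertex or cluster has $O(\Delta^2)$ bad events, each depending on choices within distance $2$, and Lemma~\ref{lem:LLL} applies as before.
\end{proof}

The rest of the proof is deterministic. We extend $\varphi_0$ one vertex at a time, always using an available color. We first color everything outside the sets $\widehat K$, and then treat these sets in the order of the clusters. Until the treatment of $\widehat K$ begins, a color is called \textbf{saturated} for $K$ if at least $\lambda/10$ guards of $K$ have an out-neighbor that received this color after $\varphi_0$. A guard has at most $t$ out-neighbors outside $K$, so at most $2\lambda t/(\lambda/10)=20t$ colors are saturated for $K$. We obey the following rule.
\begin{itemize}
\item[($*$)] Before the treatment of $\widehat K$ begins, an out-neighbor of a guard $r\in R_K$ is never given a color that lies in $F(r)$ or is currently saturated for $K$.
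\end{itemize}
At a vertex $a$, the rule forbids at most $21t\,m(a)=O(t^2)$ colors.

\begin{claim}\label{cl:outside}
The coloring $\varphi_0$ can be extended, obeying $(*)$, to all vertices outside the sets $\widehat K$.
\end{claim}
\begin{proof}
First color the burdened vertices that are still uncolored. When its turn comes, each of them has at most $2\gamma\Delta+\Delta/4$ colored in-neighbors, by Claims~\ref{cl:random}(b) and~\ref{cl:guards}(d). So it has at least $\Delta/(2s)$ available colors, and only $O(t^2)$ are forbidden.

Then color the rest of $U$, and afterwards the remaining vertices outside the sets $\widehat K$. Let $a$ be the current vertex. It is not burdened, and it has $z(a)$ uncolored in-neighbors in $Z$. If $m(a)\ge1$, then $z(a)>22st\,m(a)$, and (G1) provides more than $21t\,m(a)$ available colors. If $m(a)=0$, then no color is forbidden and one available color suffices. For $a\notin U$, it is provided by (G1), as $z(a)\ge k$. For $a\in U$, either $a$ has $k$ out-neighbors outside $U$, which are still uncolored, or $a$ saves $k$ colors by Claim~\ref{cl:random}(a). So (G1) or (G2) applies.
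\end{proof}

It remains to treat a single cluster. The idea is to imitate the partition $\mathcal P$ on its non-trivial classes and to finish with Hall's theorem.

\begin{claim}\label{cl:cluster}
If all clusters before $K$ have been treated, obeying $(*)$, then the coloring can be extended to $\widehat K$, obeying $(*)$.
\end{claim}
\begin{proof}
At the start, $\widehat K$ is uncolored. Fix a color $i$ with $g_i\ge1$, and consider the last out-neighbor of $R_K$, if any, that received $i$ after $\varphi_0$. Just before that step, $i$ was not saturated for $K$. By Claim~\ref{cl:guards}(b), at most $0.1\lambda+0.65\lambda$ guards of $K$ have an out-neighbor that received $i$ after $\varphi_0$. Since $0.05\lambda\ge k$, Claim~\ref{cl:guards}(c) yields:
\begin{itemize}
\item[($\dagger$)] For each color $i$ with $g_i\ge1$, at least $k$ vertices $r\in R_K\setminus T_K$ satisfy $f_i(r)\ge g_i$ and have no out-neighbor of color $i$.
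\end{itemize}
We also have $|R_K\setminus T_K|\ge0.8\lambda\ge\ell$. Choose distinct vertices $r_1,\ldots,r_\ell\in R_K\setminus T_K$ and distinct slots $\alpha_j\in E(r_j)$. By eligibility and $(*)$, no out-neighbor of $r_j$ has the color of $\alpha_j$.

A color is \emph{open} if it is not the color of any $\alpha_j$, if at the start at most $|K|/2$ vertices of $K$ have an out-neighbor of this color, and if it has not yet been used on $\widehat K$. The first two conditions exclude at most $t+2t$ colors. A \emph{helper} for an open color $i$ is an uncolored vertex $w\in K\setminus(J_K^*\cup T_K\cup R_K)$ that satisfies $f_i(w)\ge g_i$ and has no out-neighbor of color $i$.

We make at most $|J_K|+|B_K|+|T_K|=O(t^2)$ moves. Each move uses one open color and at most $s$ helpers, which are chosen at the beginning of the move. So at all times only $O(t^2)$ colors are not open, and only $O(t^2)$ vertices of $\widehat K$ are colored. By (K2), every open color has at least $0.4|K|-O(t^2)\ge s$ helpers. Only vertices of $B_K\cup T_K$ can be out-neighbors of guards of later clusters, so $(*)$ restricts no other vertex of $\widehat K$. There are four kinds of moves, made in the following order.

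\smallskip\noindent
\emph{Move 1, for each $a\in J_K$ such that $f_i(a)>g_i$ for more than $12t$ colors $i$.} At most $3t+|J_K|\le7t$ colors are not open, and $a$ has at most $5t$ out-neighbors outside $K$. So some open color $i$ with $f_i(a)>g_i$ occurs on no out-neighbor of $a$. Give color $i$ to $g_i$ helpers, and then to $a$.

\smallskip\noindent
\emph{Move 2, for each class of $\mathcal P$ inside $J_K$ whose set $S$ of uncolored vertices is non-empty.} Every $a\in S$ satisfies $|\Sigma(f(a))\setminus\Sigma(g)|\le12st$. Since $\|g\|<\|f(a)\|+k$, it follows that $|\Sigma(g)\setminus\Sigma(f(a))|\le12st+k$. Moreover, $|S|\le4t$. Hence all but $O(t^2)$ of the at least $\|g\|/s$ colors $i$ with $g_i\ge1$ are open, satisfy $f_i(a)\ge g_i$ for all $a\in S$, and occur on no out-neighbor of $S$. Give such a color $i$ to $g_i-1$ helpers. Then give it to the vertices of the acyclic set $S$, in an order in which no vertex has an out-neighbor among its predecessors. When its turn comes, each vertex has at most $g_i-1$ out-neighbors of color $i$.

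\smallskip\noindent
\emph{Move 3, for each $b\in B_K$.} The vertex $b$ has at least $0.6|K|-O(t^2)$ uncolored in-neighbors, and hence at least $\Delta/(2s)$ available colors. By (K3), all but at most $\gamma\Delta+O(t^2)$ of these colors $i$ are open, are allowed by $(*)$, satisfy $f_i(b')\ge g_i$, and occur on no neighbor of the partner $b'$. Give such a color $i$ to $b$. If $g_i\ge1$, give it also to $g_i-1$ helpers, and then to $b'$. When its turn comes, each helper has at most $g_i-1$ out-neighbors of color $i$. As $b$ and $b'$ are unlinked, we also have $\min\{n_i^+(b'),n_i^-(b')\}\le g_i-1$.

\smallskip\noindent
\emph{Move 4, for each $u\in T_K$.} As in Move 3, give $u$ an available open color $i$ that is allowed by $(*)$. If $g_i\ge1$, give it also to $g_i-1$ helpers.

\smallskip
Helpers, partners, and vertices of $T_K$ form classes of $\mathcal P$ on their own. Thus a move with color $i$ lowers by at least $g_i$ the number of classes of $\mathcal P$ that contain an uncolored vertex. Let $W$ be the set of vertices of $\widehat K$ that are uncolored after all moves. Then $R_K\setminus T_K\subseteq W\subseteq K\setminus(J_K\cup T_K)$. Let $\Lambda$ be the set of colors used in the moves, and let $\Gamma$ be the set of slots of $\Sigma(g)$ whose color is not in $\Lambda$. We obtain
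\begin{equation}\label{eq:count}
|W|\ \le\ q-\sum_{i\in\Lambda}g_i\ \le\ |\Gamma|+\ell.
\end{equation}

For $u\in W$, let $f'_i(u)=\max\{0,f_i(u)-n_i^+(u)\}$ and $\Sigma_u=\Sigma(f'(u))$. As $u$ has at least $|W|-1$ uncolored out-neighbors, \eqref{eq:deg} gives $|\Sigma_u|>|W|-k$. By ($\dagger$), every slot of $\Gamma$ lies in $\Sigma_u$ for at least $k$ vertices $u\in W$. Furthermore, $\alpha_j\in\Sigma_{r_j}\setminus\Gamma$ for all $j$.

We verify Hall's condition for the sets $\Sigma_u$. Let $X\subseteq W$ be non-empty, and let $y=|W|-|X|$. If $y\ge k$, then any single $\Sigma_u$ has more than $|X|$ elements. If $y<k$, then $\bigcup_{u\in X}\Sigma_u$ contains $\Gamma$ and at least $\ell-y$ of the slots $\alpha_j$. By \eqref{eq:count}, it has at least $|W|-y=|X|$ elements. So we can choose distinct slots $(i_u,j_u)\in\Sigma_u$ for $u\in W$.

Give each $u\in W$ the color $i_u$, in order of increasing $j_u$. When its turn comes, $u$ has gained at most $j_u-1<f'_{i_u}(u)$ out-neighbors of color $i_u$, so this color is available.
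\end{proof}

Claims~\ref{cl:outside} and~\ref{cl:cluster} produce an $f$-partition of $D$. This contradiction proves the theorem.
\end{proof}

\section{Applications of Theorem~\ref{thm:main}}
Throughout this section, $s$ is fixed, $\eps$ is given by Theorem~\ref{thm:main}, $\Delta$ is a sufficiently large integer, and $D$ is a digraph with $\tilde\Delta(D)\le\Delta$.

\subsection{List-colorings and the $s$-degenerate dichromatic number}
Close to the maximum degree, the ordinary coloring problem turns out to be the most demanding one.

\begin{corollary}\label{cor:equiv}
For every integer $q\ge\Delta-\eps\sqrt\Delta$, the following are equivalent:
\begin{itemize}
\item[\upshape(a)] $\dic_D(v)\le q$ for all $v\in V(D)$.
\item[\upshape(b)] $\dic(D)\le q$.
\item[\upshape(c)] $\dic_\ell(D)\le q$.
\item[\upshape(d)] $D$ is $f$-partitionable for every $f$ with coordinates at most $s$ and all budgets at least $q$.
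\end{itemize}
In particular, if $\dic_\ell(D)>\lceil\Delta-\eps\sqrt\Delta\rceil$, then $\dic_\ell(D)=\dic(D)=\max_v\dic_D(v)$.
\end{corollary}
\begin{proof}
The implications (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate, and (a)$\Rightarrow$(d) is Theorem~\ref{thm:main}. For the last statement, take $q=\dic_\ell(D)-1$.
\end{proof}

For a list-assignment $L$, put $f_i(v)=s$ if $i\in L(v)$ and $f_i(v)=0$ otherwise. Theorem~\ref{thm:main} then shows that $D$ can be colored from the lists with weakly $s$-degenerate color classes whenever
$$s|L(v)|\ge\max\{\Delta-\eps\sqrt\Delta,\ \dic_D(v)\}\qquad\text{for all }v\in V(D).$$
The corresponding result of~\cite{BSS} requires $s|L(v)|$ to be at least the largest in- or out-degree of $D$.

\subsection{The conjectures of Borodin--Kostochka and Reed}
Let $H_\Delta$ be the digraph formed by a directed triangle and a biclique of size $\Delta-2$, with each vertex of the triangle linked to each vertex of the biclique. For ordinary colorings, the following result is due to Harutyunyan et al.~\cite{HKPP}. For list-colorings of graphs, it is the theorem of~\cite{CKR}, apart from the bound on $\Delta$.

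\begin{corollary}
The digraph $D$ is $f$-partitionable for every $f$ with coordinates at most $s$ and all budgets at least $\Delta-1$ if and only if $D$ contains neither a biclique of size $\Delta$ nor $H_\Delta$.
\end{corollary}
\begin{proof}
Both excluded digraphs have dichromatic number $\Delta$. Conversely, by Corollary~\ref{cor:equiv}, it suffices to find one of them whenever $\dic_D(v)\ge\Delta$ for some $v$. Let $X$ consist of $v$ and the vertices linked to $v$, so that $\Delta\le|X|\le\Delta+1$. If $|X|=\Delta$, then $X$ is a biclique. If $|X|=\Delta+1$, then $X$ contains neither two disjoint unlinked pairs nor an acyclic triple. So the unlinked pairs in $X$ either have a common vertex, which gives a biclique of size $\Delta$, or they form a directed triangle, which gives $H_\Delta$.
\end{proof}

Let $\omega$ be the largest size of a biclique in $D$. Extending a conjecture of Reed~\cite{Reed98}, Kawarabayashi and Picasarri-Arrieta~\cite{KP} conjectured that $\dic(D)\le\lceil(\Delta+1+\omega)/2\rceil$. We obtain this bound, also for lists and variable degeneracy, when $\omega\ge\Delta-2\eps\sqrt\Delta$.

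\begin{corollary}
If $f$ has coordinates at most $s$ and all budgets are at least $\max\{\Delta-\eps\sqrt\Delta,\lfloor(\Delta+1+\omega)/2\rfloor\}$, then $D$ is $f$-partitionable.
\end{corollary}
\begin{proof}
Let $v$ be a vertex and define $X$ as above. Take a maximal family of $m$ disjoint unlinked pairs in $X$. The other vertices form a biclique, so $|X|-2m\le\omega$. Hence $\dic_D(v)\le|X|-m\le(\Delta+1+\omega)/2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Vector functions with large coordinates}
We first show how far the budgets can be lowered at best. The construction adapts the gadgets used for ordinary colorings in~\cite{EHK,MR14}.

\begin{proposition}\label{prop:sharp}
Let $s,k\ge1$, let $p=\binom{k+2}2$, and let $f\equiv(s,\ldots,s)\in\mathbb{N}_0^p$. There is a bidirected graph $D$ with all in- and out-degrees equal to $\Delta=ps+k$ such that $\dic_D(v)\le ps=\|f(v)\|$ for all $v$, but $D$ is not $f$-partitionable.
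\end{proposition}
\begin{proof}
We describe $G(D)$. For each $x\in[0,p]$, take a clique $Q_x$ of size $ps-1$ that is completely joined to an independent set $S_x$ of size $k+2$. Label the $p$ two-element subsets of $S_x$ as $S_{xy}$ with $y\in[0,p]\setminus\{x\}$. For $x\ne y$, join $S_{xy}$ to $S_{yx}$ by two disjoint edges. All degrees equal $ps+k$. The closed neighborhood of a vertex of $Q_x$ is $Q_x\cup S_x$, which is $ps$-colorable. The neighborhood of a vertex of $S_x$ consists of $Q_x$ and $k+1\le ps-1$ vertices with no neighbor in $Q_x$, so it is $(ps-1)$-colorable.

In an $f$-partition, each color occurs at most $s$ times on a clique. So exactly one color $i_x$ occurs $s-1$ times on $Q_x$, and all vertices of $S_x$ have color $i_x$. There are $x\ne y$ with $i_x=i_y$. The vertices of this color in $Q_x\cup Q_y$, together with $S_{xy}\cup S_{yx}$, induce a subgraph of minimum degree at least $s$, a contradiction.
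\end{proof}

Here the budget is $\Delta-k$ with $k<\sqrt{2\Delta/s}$, which gives the bound on $\eps$ stated in the introduction. For $k=1$ and arbitrary $s$, the budget is $\Delta-1$. Our proof gives a much smaller $\eps$, mainly because of \eqref{eq:mu}, and we leave open whether $\eps$ can be taken of order $1/\sqrt s$.

Although the budgets cannot be lowered for unrestricted $f$, the in-degrees can be dispensed with. To prove this, we view the shifting technique of~\cite{BSS}, which goes back to Gallai, as a sliding puzzle. Put a token on every vertex of a graph $G$ except for one vertex $v$, the \textbf{hole}. A \textbf{slide} moves a token along an edge into the hole. The sequences of slides that bring the hole back to $v$ induce a permutation group on $V(G)\setminus\{v\}$.

\begin{lemma}[Wilson~\cite{Wil}]\label{lem:Wil}
If $G$ is $2$-connected and not a cycle, then this group is $2$-transitive.
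\end{lemma}

Indeed, Wilson showed that it is the symmetric group if $G$ is not bipartite and the alternating group if $G$ is bipartite, except for one graph on seven vertices, where it is $PGL_2(5)$ acting $3$-transitively.

\begin{proof}[Proof of Theorem~\ref{thm:out}]
Call a non-empty set $S$ of vertices of color $i$ a \emph{core} if each $v\in S$ has at least $f_i(v)$ out-neighbors in $S$. An assignment of colors to $V(D)$ is an $f$-out-partition if and only if it has no core.

For a pair of type (M), (K), or (C), every assignment has a core. This is a vertex $v$ of a color $i$ with $f_i(v)=0$ or, failing that, the whole vertex set, a color class larger than its $f$-value, or a monochromatic linked pair, respectively. An out-hard pair with several blocks splits at a separating vertex $v$ into two smaller out-hard pairs, and by induction each of them has a core. If one of these cores avoids $v$, it is a core of $D$; otherwise their union is. So out-hard pairs have no $f$-out-partition.

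Conversely, suppose that $D$ has no $f$-out-partition. A \emph{state} with hole $v$ is an $f$-out-partition of $D-v$. States exist: color greedily in order of decreasing distance to $v$, so that each vertex has an uncolored out-neighbor when its turn comes. A state cannot be extended to its hole $v$, and $\|f(v)\|\ge d_D^+(v)$. Therefore, in every state,
\begin{equation}\label{eq:hole}
n_i^+(v)=f_i(v)\qquad\text{for all }i\in[1,p].
\end{equation}
If $vu$ is an arc, then by \eqref{eq:hole} we may uncolor $u$ and give its color to $v$; the result is a state with hole $u$. If instead $uv$ is an arc, take a directed cycle through it. Moving the hole around this cycle often enough restores the original state, and the state just before the last step is the one obtained by sliding the color of $u$ to $v$. Hence every slide in $G(D)$ leads from a state to a state.

Fix a state and a spanning tree of $G(D)$. For each vertex $v$, let $\varphi_v$ be the state obtained by moving the hole to $v$ along the tree. For a block $B$ containing $v$, let the $i$-th coordinate of $f_B(v)$ be the number of out-neighbors of $v$ in $B$ that have color $i$ under $\varphi_v$. By \eqref{eq:hole}, we have $f(v)=\sum_{B\ni v}f_B(v)$.

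Now fix a block $B$. The states $\varphi_v$ with $v\in V(B)$ arise from each other by slides within $B$, so they all use the same multiset of colors on $B$. Slides within $B$ change no color outside $B$. By \eqref{eq:hole}, whenever such slides bring the hole to $v$, the colors on the out-neighbors of $v$ in $B$ are again counted by $f_B(v)$. If at most one color occurs on $B$, then $(B,f_B)$ has type (M). So assume that at least two colors occur. Then $G(B)$ is $2$-connected, and every vertex of $B$ has an out-neighbor in $B$, since $D$ is strongly connected.

Suppose that $G(B)$ is a cycle. Moving the hole around it rotates the cyclic sequence of the $|B|-1$ colors, so any two consecutive terms can be brought to the two neighbors of $v$. As the sequence is not constant, both neighbors are out-neighbors of $v$, and the sequence alternates between two colors. This holds for every $v\in V(B)$, so $(B,f_B)$ has type (C).

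Otherwise Lemma~\ref{lem:Wil} applies to $G(B)$. Let $S$ be a non-empty color class of $\varphi_v$ in $B-v$, and let $N=N^+(v)\cap V(B)$. For a uniformly random element $\pi$ of the group, $|\pi(S)\cap N|$ is constant. By $2$-transitivity, it has the same variance as for a uniformly random permutation of $V(B)\setminus\{v\}$. This variance is positive unless $N=V(B)\setminus\{v\}$, because $N$ is non-empty and $S$ is a non-empty proper subset. Hence $B$ is a bidirected complete graph and $f_B$ is constant, so $(B,f_B)$ has type (K).
\end{proof}

The existence statement of Theorem~\ref{thm:BSS} follows. If some vertex $v$ has $\|f(v)\|>\min\{d_D^+(v),d_D^-(v)\}$, then coloring greedily in order of decreasing distance from $v$ in $G(D)$ gives an $f$-partition. Otherwise $D$ is Eulerian, hence strongly connected, and Theorem~\ref{thm:out} applies.

\begin{thebibliography}{99}\small
\bibitem{AFH} F.~N. Abu-Khzam, C. Feghali, and P. Heggernes, Partitioning a graph into degenerate subgraphs, arXiv:1803.04388.
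\bibitem{BSS} J. Bang-Jensen, T. Schweser, and M. Stiebitz, Digraphs and variable degeneracy, SIAM J. Discrete Math. 36 (2022); arXiv:2012.09713.
\bibitem{BK} O.~V. Borodin and A.~V. Kostochka, On an upper bound of a graph's chromatic number, depending on the graph's degree and density, J. Combin. Theory Ser. B 23 (1977), 247--250.
\bibitem{BKT} O.~V. Borodin, A.~V. Kostochka, and B. Toft, Variable degeneracy: extensions of Brooks' and Gallai's theorems, Discrete Math. 214 (2000), 101--112.
\bibitem{CKR} I. Choi, H.~A. Kierstead, and L. Rabern, The list version of the Borodin--Kostochka conjecture for graphs with large maximum degree, Discrete Math. 346 (2023).
\bibitem{DP} M. Delcourt and L. Postle, On the list coloring version of Reed's conjecture, Electron. Notes Discrete Math. 61 (2017), 343--349.
\bibitem{DKM} Z. Dvo\v{r}\'ak, R.~J. Kang, and D. Mik\v{s}an\'ik, On Borodin--Kostochka conjecture for correspondence coloring, arXiv:2603.14427.
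\bibitem{EHK} T. Emden-Weinert, S. Hougardy, and B. Kreuter, Uniquely colourable graphs and the hardness of colouring graphs of large girth, Combin. Probab. Comput. 7 (1998), 375--386.
\bibitem{GPR} D. Gon\c{c}alves, L. Picasarri-Arrieta, and A. Reinald, Brooks-type colourings of digraphs in linear time, arXiv:2405.05222.
\bibitem{HKPP} A. Harutyunyan, K. Kawarabayashi, L. Picasarri-Arrieta, and G. Puig i Surroca, $(\Delta-1)$-dicolouring of digraphs, arXiv:2507.10266.
\bibitem{KP} K. Kawarabayashi and L. Picasarri-Arrieta, An analogue of Reed's conjecture for digraphs, arXiv:2407.05827.
\bibitem{KSS} A.~V. Kostochka, T. Schweser, and M. Stiebitz, Generalized DP-colorings of graphs, arXiv:1908.00282.
\bibitem{MRbook} M. Molloy and B. Reed, Graph Colouring and the Probabilistic Method, Springer, 2002.
\bibitem{MR14} M. Molloy and B. Reed, Colouring graphs when the number of colours is almost the maximum degree, J. Combin. Theory Ser. B 109 (2014), 134--195.
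\bibitem{NL} V. Neumann-Lara, The dichromatic number of a digraph, J. Combin. Theory Ser. B 33 (1982), 265--270.
\bibitem{Reed98} B. Reed, $\omega$, $\Delta$, and $\chi$, J. Graph Theory 27 (1998), 177--212.
\bibitem{Reed99} B. Reed, A strengthening of Brooks' theorem, J. Combin. Theory Ser. B 76 (1999), 136--149.
\bibitem{Wang} Wang, A proof of the Borodin--Kostochka conjecture, arXiv:2612.33470.
\bibitem{Wil} R.~M. Wilson, Graph puzzles, homotopy, and the alternating group, J. Combin. Theory Ser. B 16 (1974), 86--96.
\end{thebibliography}
\end{document}
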